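# The entanglement of a product state under a random CNOT circuit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a brickwork circuit whose gates are uniformly random elements of $GL_2(\mathbb F_q)$. For $q=2$ these are the six products of CNOT gates on two qubits. At every fixed $q$, we determine to leading order the von Neumann entanglement entropy generated from an arbitrary product state, for all cuts and all times. For identical qubits the entropy grows at the rate $3-\sqrt{8+(1-2h)^2}$, where $h$ is the least of $1/2$ and the Shannon entropies of the qubit in the $X$ and $Z$ bases.

The rate comes from a variational formula with two membranes, whose tension is computed from the stochastic six-vertex model. The same formula gives the second Rényi entropy for every initial state.

## 1. Introduction

Let $q$ be a prime power and let $V=\mathbb F_q^n$. The Hilbert space of a chain of $n$ qudits has a basis $|\xi\rangle$ indexed by $V$, and $g\in GL(V)$ acts by the unitary $U_g|\xi\rangle=|g\xi\rangle$. Logarithms are taken in base $q$. We write $S_1(\rho)=-\operatorname{Tr}\rho\log\rho$ and $S_2(\rho)=-\log\operatorname{Tr}\rho^2$.

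### 1.1. The entanglement velocity

A *gate* at the bond $i$ is an element of $GL_2(\mathbb F_q)$ acting on the coordinates $i,i+1$. Layer $s$ of the circuit consists of independent uniform gates at all bonds $i\equiv s \pmod 2$. We apply $t$ layers to an initial state and let $S_\alpha(x,t)$ be the entropy of the sites $1,\dots,x$.

Nahum, Ruhman, Vijay and Haah [15] argued that in random local circuits this entropy grows at a deterministic rate, the *entanglement velocity*, and computed it in a model with $q\to\infty$. Finding the velocity at finite $q$ has remained a basic problem. For Haar gates, the averaged purity gives a lower bound [16], and the replica method gives large $q$ expansions of the Rényi velocities [20]. Exact answers are known for dual-unitary circuits, where the velocity is maximal [3, 8], and for certain nonrandom circuits [12, 17]. We know of no random circuit at finite $q$, outside the dual-unitary class, whose von Neumann velocity from general product states has been found. We solve this problem for the circuit above.

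For a pure state $\psi$ of one site, let $h^Z_\alpha(\psi)$ and $h^X_\alpha(\psi)$ be the entropies of a measurement in the computational basis and in the Fourier basis. These are Shannon entropies for $\alpha=1$ and collision entropies for $\alpha=2$. Throughout, a random error is $o(n)$ if for each $\varepsilon>0$ the probability that its absolute value exceeds $\varepsilon n$ tends to $0$, uniformly in $x$, $t\ge1$ and the initial state.

**Theorem 1.** *Let the initial state be $\psi^{\otimes n}$ and let $\alpha\in\{1,2\}$. Put*
$$h=\min\{h^Z_\alpha(\psi),\,h^X_\alpha(\psi),\,\tfrac12\},\qquad v=\frac{q+1-\sqrt{4q+(q-1)^2(1-2h)^2}}{q-1}.$$
*Then*
$$S_\alpha(x,t)=\min\Big\{\frac{vt}2,\;hx,\;(1-h)(n-x)\Big\}+\min\Big\{\frac{vt}2,\;(1-h)x,\;h(n-x)\Big\}+o(n).$$
*In particular, $S_\alpha(x,t)/t\to v$ in probability if $t\to\infty$ with $\min\{x,n-x\}>t$.*

The velocity thus has a transition as $\psi$ varies. For qubits it equals $3-2\sqrt2$ while both entropies are at least $1/2$, and it decreases once one of them falls below $1/2$. It can also depend on $\alpha$. For $\psi=\cos\frac\pi8|0\rangle+\sin\frac\pi8|1\rangle$, the two velocities are approximately $0.1716$ and $0.1665$.

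### 1.2. A formula with two membranes

Define the *tension*
$$E(u)=\frac{q+1-2\sqrt{q(1-u^2)}}{q-1}\quad\text{for }|u|\le\frac{q-1}{q+1},\qquad E(u)=|u|\quad\text{otherwise}.$$
It is even, convex and $1$-Lipschitz, and $E(u)\ge|u|$. For fixed $x,t$, put
$$m(y)=\tfrac12\min\Big\{tE\Big(\frac{y-x}t\Big),\;x+y,\;2n-x-y\Big\}.$$

The initial state enters through a function $s_\alpha(y,z)$ of two cuts. If $y\le z$, we trace out the sites after $z$, dephase the sites $y+1,\dots,z$ in the computational basis, take $S_\alpha$, and subtract $(z-y)/2$. If $z\le y$, we do the same with $y,z$ exchanged and with the Fourier basis.

**Theorem 2.** *We have*
$$S_\alpha(x,t)=\min_{0\le y,z\le n}\{s_\alpha(y,z)+m(y)+m(z)\}+o(n)\tag{1}$$
*for $\alpha=1$ and every pure product state $\psi_1\otimes\cdots\otimes\psi_n$, and for $\alpha=2$ and every state, pure or mixed.*

Restricting the minimum to $y=z$ gives the membrane formula that Jonay, Huse and Nahum [10] proposed for generic dynamics. Here the membrane has two halves, one for each kind of Pauli operator, and they separate when $h<1/2$.

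Each half is governed by an exactly solvable particle system (Section 3). However, both systems are driven by the same gates, and we have no description of their joint law. The main step, in Section 4, shows that this dependence costs only $o(n)$. Section 5 passes from $S_2$ to $S_1$.

### 1.3. Permutation circuits on qubits

Every permutation of $\mathbb F_2^2$ is an affine map, and translations do not change entanglement. For $q=2$, Theorems 1 and 2 therefore apply to the random permutation circuit of Bertini, Klobas, Kos and Malz [2], who studied its averaged purity.

**Corollary 1.** *For every pure product state and $t\ge n/E(0)$,*
$$S_1(x,t)=\min\Big\{x,\;n-x,\;\sum_ih_1^Z(\psi_i),\;\sum_ih_1^X(\psi_i)\Big\}+o(n).$$

Kelly et al. [11] observed that CNOT gates conserve the last two quantities and that these bound the entanglement. Szász-Schagrin et al. [18] bounded the entropies produced by permutation circuits, and asked whether their von Neumann bound is tight. Corollary 1 decides this for deep circuits of two-qubit gates acting on product states. The bound by the computational basis entropy can fail to be tight, and adding the Fourier basis entropy makes it so.

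## 2. Pauli operators and entropies

### 2.1. Notation

For $I\subset[n]=\{1,\dots,n\}$, let $V_I$ be the span of the basis vectors $e_i$ with $i\in I$. We abbreviate $V_{[y]}$ to $V_y$, and set $V_y=V$ for $y>n$. Let $G_{s,t}$ be the product of the layers $s+1,\dots,t$, and let $G_t=G_{0,t}$. If $g$ is any product of $K$ layers, then $g^{\pm1}V_y\subset V_{y+K}$.

Fix a nontrivial additive character $\chi$ of $\mathbb F_q$. To $p=(a,c)$ in $\mathcal P=V\oplus V$ we attach the Pauli operator $\sigma_p|\xi\rangle=\chi(c\cdot\xi)|\xi+a\rangle$. Then
$$U_g\sigma_pU_g^*=\sigma_{g\cdot p},\qquad\text{where } g\cdot(a,c)=(ga,\;g^{-\mathsf T}c).$$
The *weight* of a state $\rho$ is the function $w(p)=|\operatorname{Tr}\rho\sigma_p|^2$. It takes values in $[0,1]$, and $w(0)=1$. For a function $f$ and a set $L$ we write $f(L)=\sum_{p\in L}f(p)$.

For a subspace $L\subset\mathcal P$, let
$$D_L\rho=q^{-n}\sum_{p\in L}\operatorname{Tr}(\rho\sigma_p^*)\,\sigma_p.$$
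This is the average of the conjugates of $\rho$ by the Pauli operators that commute with all $\sigma_p$, $p\in L$. Taking $L=V_y\oplus V_z$ performs the dephasing of Section 1.2 and makes the traced-out sites maximally mixed. Hence
$$s_\alpha(y,z)=S_\alpha(D_{V_y\oplus V_z}\rho)-n+\frac{y+z}2,\qquad q^{-s_2(y,z)}=q^{-(y+z)/2}\,w(V_y\oplus V_z).\tag{2}$$

**Lemma 1.** *If $L'\subset L$ has index $N$, then for $\alpha\in\{1,2\}$,*
$$S_\alpha(D_L\rho)\le S_\alpha(D_{L'}\rho)\le S_\alpha(D_L\rho)+\log N.$$
*In particular, $w(L)\le N\,w(L')$.*

*Proof.* The state $D_{L'}\rho$ is an average of $N$ unitary conjugates of $D_L\rho$. For $\alpha=1$, the inequalities are the usual bounds on the entropy of a mixture. For $\alpha=2$, they follow from the convexity of $\operatorname{Tr}\rho^2$ and the nonnegativity of the cross terms. Finally, $\operatorname{Tr}(D_L\rho)^2=q^{-n}w(L)$. ∎

It follows that $s_\alpha$ is $\frac12$-Lipschitz in each variable, and that one layer changes $S_\alpha(x,t)$ by at most $2$.

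### 2.2. An upper bound in terms of ranks

Define
$$r_{s,t}(y,x)=y-\dim(G_{s,t}V_y\cap V_x).$$
This is the rank of the block of $G_{s,t}$ in rows $>x$ and columns $\le y$. It changes by at most $1$ when one of $s,t,x,y$ changes by $1$, and
$$(y-x)_+\le r_{s,t}(y,x)\le\min\{y,\,n-x\}.\tag{3}$$
Define $r'_{s,t}$ in the same way from $G_{s,t}^{-\mathsf T}$. We omit $s$ when it is $0$. The inverse transpose of a uniform gate is uniform, so $r$ and $r'$ have the same law.

**Lemma 2.** *For every circuit, every state, $\alpha\in\{1,2\}$ and all $y,z$,*
$$S_\alpha(x,t)\le s_\alpha(y,z)+\Big(r_t(y,x)+\frac{x-y}2\Big)+\Big(r'_t(z,x)+\frac{x-z}2\Big).$$

*Proof.* Let $L=G_t^{-1}\cdot(V_x\oplus V_x)$, so that $S_\alpha(x,t)=S_\alpha(D_L\rho)-(n-x)$. The subspace $L'=L\cap(V_y\oplus V_z)$ has codimension $r_t(y,x)+r'_t(z,x)$ in $V_y\oplus V_z$. Apply Lemma 1 to both inclusions and use (2). ∎

## 3. Projection to the six-vertex model

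**Proposition 1.** *Simultaneously for all $x,y$, we have $r_t(y,x)+\frac{x-y}2=m(y)+o(n)$, and likewise for $r'_t$.*

Together with Lemma 2, this proves the inequality "$\le$" in (1). Proposition 1 is deduced from Lemmas 3 and 4.

### 3.1. A Markov chain of pivots

A site $i$ is a *pivot* of a subspace $C$ if $C\cap V_i\ne C\cap V_{i-1}$. Pivots are the stabilizer endpoints of [15]. Their motion below is an instance of the known relation between flags over $\mathbb F_q$, Hecke algebras and exclusion processes [5, 6].

We need one result about the stochastic six-vertex model. In this model, paths enter an $M\times N$ grid at the bottom of each of its $M$ columns, and none enter from the left. They move up and to the right, with at most one path on each edge. A path that is alone at a vertex goes straight with probability $b_1$ if it is vertical and $b_2$ if it is horizontal. Take $b_1=q/(q+1)$ and $b_2=1/(q+1)$. By the law of large numbers of Borodin, Corwin and Gorin [4, Theorem 1.1], as $M,N\to\infty$ in a fixed ratio, the number of paths leaving through the top is
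$$\frac{(\sqrt{qM}-\sqrt N)^2}{q-1}\ \ \text{ if }\ q^{-1}<\frac MN<q,\qquad (M-N)_+\ \ \text{ otherwise},\tag{4}$$
up to an error that is $o(M+N)$ in probability.

Put $R_t(d)=\frac12\big(tE(d/t)+d\big)$.

**Lemma 3.** *If $x$ and $y$ are more than $t$ away from both ends of the chain, then $r_t(y,x)=R_t(y-x)+o(t)$ in probability, uniformly in $x$ and $y$.*

*Proof.* A gate at the bond $i$ preserves $V_j$ for $j\neq i$. So it can change the pivots of $C$ only if exactly one of $i,i+1$ is a pivot. In that case the image of $C\cap V_{i+1}$ in $V_{i+1}/V_{i-1}$ is a line, and the gate sends it to a uniformly random one of the $q+1$ lines. The new pivot is $i$ exactly when this line is spanned by $e_i$. Thus the pivot goes to $i$ with probability $b_2$ and to $i+1$ with probability $b_1$, independently of the past.

Now $r_t(y,x)$ is the number of pivots of $G_tV_y$ to the right of $x$, and the initial pivots are $1,\dots,y$. Let $d=y-x$. If $|d|\ge t$, then $r_t(y,x)=d_+=R_t(d)$.

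Suppose that $|d|<t$. The gate at bond $i$ in layer $s$ can move a pivot only if $|i-y|<s$, and it can affect the final count only if $|i-x|\le t-s$. In the coordinates $s\pm i$, these gates form a rectangle. It is crossed by $M=(t+d)/2+O(1)$ right-moving wires, which enter carrying pivots, and by $N=(t-d)/2+O(1)$ left-moving wires, which enter empty.

This is the six-vertex model, with the right-moving wires as columns. Up to $O(1)$, the rank $r_t(y,x)$ is the number of paths leaving through the top. For $M,N=(t\pm d)/2$, the expression (4) equals $R_t(d)$. The convergence is uniform because both sides are Lipschitz in $x$ and $y$. ∎

### 3.2. The reversed circuit

The ranks can also be read from the other end of the circuit, since $r_{s,t}(y,x)=y-\dim(V_y\cap G_{s,t}^{-1}V_x)$, and $G_{s,t}^{-1}$ is again a product of independent uniform gates. Lam [13, Section 4.1] used such a reversal of a random product for the $0$-Hecke algebra. Here it gives a general position statement.

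**Lemma 4.** *Let $A=G_{s,t}^{-1}V_x$, let $C$ be a fixed subspace, and put*
$$D=\max_{0\le y\le n}\{\dim(C\cap V_y)-r_{s,t}(y,x)\}.$$
*Then $\dim(C\cap A)\ge D$, and for every integer $j\ge1$,*
$$\operatorname{Prob}\big(\dim(C\cap A)\ge D+j\big)\le2^nq^{-j(j-1)/2}.$$

*Proof.* The lower bound follows by intersecting $C\cap V_y$ and $A\cap V_y$ inside $V_y$.

Let $B$ be the group of invertible upper triangular matrices. If $\gamma$ is a uniform gate and $b\in B$ is uniform and independent of it, then $\gamma b$ is uniform on a parabolic subgroup containing $B$. So a uniform gate takes a random subspace with $B$-invariant law to another such subspace. Since $B$ fixes $V_x$, the law of $A$ is $B$-invariant.

Condition on the pivots of $A$, which determine $D$. The subspaces with these pivots form one $B$-orbit. We may therefore take $A$ to be spanned by vectors $e_i+\eta_i$, one for each pivot $i$, where the $\eta_i\in V_{i-1}$ are independent and uniform.

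Reveal these vectors in increasing order, and let $d_i=\dim(C\cap A\cap V_i)$. This number can increase only at a common pivot $i$ of $C$ and $A$. It then increases by one if and only if $\eta_i$ lies in a certain coset of $(C\cap V_{i-1})+(A\cap V_{i-1})$. The conditional probability of this is
$$q^{\dim(C\cap V_{i-1})+\dim(A\cap V_{i-1})-d_{i-1}-(i-1)}\le q^{D-d_{i-1}}.$$
To reach $D+j$, the sequence must jump from each of the values $D,\dots,D+j-1$. There are at most $2^n$ choices for the positions of these jumps. ∎

### 3.3. Proof of Proposition 1

We must show that $r_t(y,x)=\min\{R_t(y-x),y,n-x\}+o(n)$. Let $s\le s'\le t$, and apply Lemma 4 with $C=G_{s,s'}V_y$ and $A=G_{s',t}^{-1}V_x$. With probability $1-o(1)$ we get, for all $x,y$,
$$0\le\min_z\{r_{s,s'}(y,z)+r_{s',t}(z,x)\}-r_{s,t}(y,x)\le n^{2/3}.\tag{5}$$

Let $T=\lceil3/E(0)\rceil$, and suppose first that $t\le Tn$. Fix a small $\delta>0$ and divide the circuit into a bounded number $J$ of slabs, of depths $t_j\le\delta n$. By (5), up to $o(n)$, the rank $r_t(y,x)$ is the minimum over $y=z_0,z_1,\dots,z_J=x$ of the sum of the ranks of the slabs between $z_{j-1}$ and $z_j$.

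Call a cut *interior* if it is at least $2\delta n$ from both ends. By Lemma 3 and the Lipschitz property, the $j$th rank is $R_{t_j}(z_{j-1}-z_j)+o(n)$, simultaneously for all interior cuts. If all the $z_j$ are interior, the sum is at least $R_t(y-x)-o(n)$ by the convexity of $E$. If some $z_j$ is not interior, (3) shows that the sum is at least $(y-z_j)_++(z_j-x)_+\ge\min\{y,n-x\}-2\delta n$.

For the upper bound, move $x$ and $y$ into the interior at a cost of $O(\delta n)$, and place the $z_j$ along the straight line between them. This gives $r_t(y,x)\le R_t(y-x)+O(\delta n)+o(n)$. We combine this with (3) and let $\delta\to0$.

If $t>Tn$, use (5) with $s=0$ and $s'=t-Tn$. We have $R_t(d)\ge R_{Tn}(d)\ge n$ for $|d|\le n$. The case already proved then gives
$$r_t(y,x)\ge\min_z\big\{(y-z)_++\min\{z,n-x\}\big\}-o(n)=\min\{y,n-x\}-o(n),$$
and (3) gives the reverse inequality. ∎

## 4. The second Rényi entropy

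### 4.1. Inserting large gates

Fix $k\ge2$ and divide the chain into consecutive *blocks* with lengths between $k$ and $2k$. On functions $\mathcal P\to\mathbb R$, let $\Pi$ be the operator that averages over the group of invertible block diagonal matrices. Let $T_s$ average over the group of all possible values of layer $s$. These operators are orthogonal projections for the counting inner product.

The next lemma says that $\Pi$ can be inserted among a bounded number of layers at a small cost. As in the one-block estimate of Guo, Papanicolaou and Varadhan [9], we look for a time at which little entropy is produced. We do this for the chain conditioned at both of its ends.

**Lemma 5.** *There is $K=K(k,q)$ with the following property. Let $w,f:\mathcal P\to[0,1]$ satisfy $w(0)=f(0)=1$, and put $w_s=T_s\cdots T_1w$ and $f_s=T_{s+1}\cdots T_Kf$. Then for some $s<K$,*
$$\langle w_K,f\rangle\le q^{2n/k}\langle w_s,\Pi f_s\rangle.$$

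*Proof.* Let $H$ denote Shannon entropy. For a group average $T$ and a probability measure $\mu$ on $\mathcal P$, put
$$\Delta_T(\mu)=H(T\mu)-H(\mu)=\sum_p\mu(p)\log\frac{\mu(p)}{T\mu(p)}.$$
If $T'$ is an average commuting with $T$, then $\Delta_T(T'\mu)\le\Delta_T(\mu)$, by the monotonicity of relative entropy.

*Choice of $s$.* The number $\Theta=\langle w_s,f_s\rangle$ does not depend on $s$. It is at least $1$, because every gate fixes $0\in\mathcal P$. Let $\mu_s=w_sf_s/\Theta$, and let $\lambda_s$ and $\kappa_s$ be the means of $\log w_s$ and $\log f_s$ under $\mu_s$. Both are nonpositive, and their sum is $\log\Theta-H(\mu_s)\ge-2n$. So both lie in $[-2n,0]$.

The functions $w_s$ and $f_{s-1}$ are $T_s$-invariant. Hence $T_s\mu_{s-1}=T_s\mu_s=w_sf_{s-1}/\Theta$. In particular, a $T_s$-invariant function has the same mean under $\mu_{s-1}$ and $\mu_s$, and therefore
$$\Delta_{T_s}(\mu_{s-1})=\lambda_{s-1}-\lambda_s,\qquad\Delta_{T_s}(\mu_s)=\kappa_s-\kappa_{s-1}.$$
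Summing over $s$, we find $1\le s<K$ for which $\mu=\mu_s$ satisfies
$$\Delta_{T_s}(\mu)+\Delta_{T_{s+1}}(\mu)\le\frac{4n}{K-1}.\tag{6}$$

*From layers to blocks.* Let $\Pi_j$ average over the general linear group of the $j$th block. Let $P_j$ and $Q_j$ average over the gates of layers $s$ and $s+1$, respectively, that lie inside this block. We claim that for some $c=c(k,q)$ and all probability measures $\nu$,
$$\Delta_{\Pi_j}(\nu)\le1+c\,\big(\Delta_{P_j}(\nu)+\Delta_{Q_j}(\nu)\big).\tag{7}$$

Each of the three quantities is the average of its values on the conditional laws given the coordinates outside the block. So it suffices to consider measures on the coordinates of one block. The gates generate the general linear group of the block, so $\Delta_{P_j}+\Delta_{Q_j}$ vanishes only where $\Delta_{\Pi_j}$ does. It therefore has a positive lower bound on the compact set $\{\Delta_{\Pi_j}\ge1\}$. As $\Delta_{\Pi_j}\le4k$, the claim follows.

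Write $\Pi_{<j}=\prod_{i<j}\Pi_i$, and define $P_{<j}$ similarly. The operator $\Pi_{<j}=\Pi_{<j}P_{<j}$ commutes with $P_j$. Hence
$$\sum_j\Delta_{P_j}(\Pi_{<j}\mu)\le\sum_j\Delta_{P_j}(P_{<j}\mu)=H\Big(\prod_jP_j\,\mu\Big)-H(\mu)\le\Delta_{T_s}(\mu).$$
The same holds for the $Q_j$ and $T_{s+1}$. Take $K\ge4ck+1$. Then (6) and (7) give
$$\Delta_\Pi(\mu)=\sum_j\Delta_{\Pi_j}(\Pi_{<j}\mu)\le\frac nk+\frac{4cn}{K-1}\le\frac{2n}k.$$

*Conclusion.* Let $O$ run over the orbits of the block diagonal group, and let $\mu_O$ be $\mu$ conditioned on $O$. By the Cauchy–Schwarz inequality, and because the Rényi entropy of order $1/2$ is at least $H$,
$$w_s(O)f_s(O)\ge\Theta\Big(\sum_{p\in O}\sqrt{\mu(p)}\Big)^2\ge\Theta\,\mu(O)\,q^{H(\mu_O)}.$$
Jensen's inequality now gives
$$\langle w_s,\Pi f_s\rangle=\sum_O\frac{w_s(O)f_s(O)}{|O|}\ge\Theta\sum_O\mu(O)\,q^{H(\mu_O)-\log|O|}\ge\Theta\,q^{-\Delta_\Pi(\mu)}.\qquad∎$$

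### 4.2. Proof of Theorem 2 for $\alpha=2$

It remains to prove "$\ge$" in (1). Fix $k$, and let $K$ be as in Lemma 5. Adding $K$ layers changes both sides of (1) by $O(K)$, so we may assume that $t\ge K$. Put
$$A=G_{K,t}^{-1}V_x,\qquad A'=G_{K,t}^{\mathsf T}V_x,\qquad r(y)=r_{K,t}(y,x),\qquad r'(z)=r'_{K,t}(z,x).$$

There are $q^{O(Kn)}$ subspaces of the form $gV_I$, where $g$ is a product of at most $K$ layers and $I\subset[n]$. Each satisfies $\dim(gV_I\cap V_y)\le|I\cap[y]|+K$. Apply Lemma 4 to all of them with $j=\lceil n^{2/3}\rceil$, for the circuit and for its inverse transpose. With probability $1-o(1)$, for every such $g$ and all $I,J\subset[n]$, there are $y,z$ with
$$\big|(V_I\oplus V_J)\cap g^{-1}\cdot(A\oplus A')\big|\le q^{|I\cap[y]|+|J\cap[z]|-r(y)-r'(z)+o(n)}.\tag{8}$$

Fix values of the layers $K+1,\dots,t$ for which (8) holds, and let $\mathbb E$ average over the first $K$ layers. Let $w$ be the weight of the initial state, and let $f$ be the indicator function of $A\oplus A'$. By (2) and Lemma 5, for some $s<K$,
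$$\mathbb E\,q^{-S_2(x,t)}=q^{-x}\langle w_K,f\rangle\le q^{-x+2n/k}\langle w_s,\Pi f_s\rangle.\tag{9}$$
The function $f_s$ is a convex combination of indicators of subspaces $L=g^{-1}\cdot(A\oplus A')$ with $g$ as above. So it is enough to bound
$$\langle w_s,\Pi\mathbf 1_L\rangle=\sum_Ow_s(O)\,\frac{|O\cap L|}{|O|}.\tag{10}$$

The orbit of $(a,c)$ has *type* $(I,J)$ if $I$ and $J$ are the unions of the blocks on which $a$ and $c$, respectively, are nonzero. There are at most $q^{2n/k}$ types.

In a block of length $\ell$, the pairs of nonzero vectors with a given value of $c\cdot a$ form one orbit. Its size is at least $(q^\ell-1)(q^{\ell-1}-1)\ge q^{2\ell-3}$. If just one of the two vectors is nonzero, the orbit has size $q^\ell-1$. So an orbit of type $(I,J)$ lies in $V_I\oplus V_J$ and has at least $q^{|I|+|J|-3n/k}$ elements. By (8), the orbits of this type contribute to (10) at most
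$$w_s(V_I\oplus V_J)\;q^{-|I\setminus[y]|-|J\setminus[z]|-r(y)-r'(z)+3n/k+o(n)}.$$

The function $w_s$ is an average of weights of states, so the last inequality of Lemma 1 holds for it. Using also $G_s^{-1}\cdot(V_y\oplus V_z)\subset V_{y+K}\oplus V_{z+K}$, we get
$$q^{-|I\setminus[y]|-|J\setminus[z]|}\,w_s(V_I\oplus V_J)\le w_s(V_y\oplus V_z)\le w(V_{y+K}\oplus V_{z+K})\le q^{2K}w(V_y\oplus V_z).$$
We sum over the types and substitute in (9). By (2),
$$\log\mathbb E\,q^{-S_2(x,t)}\le\frac{7n}k+o(n)-\min_{y,z}\Big\{s_2(y,z)+r(y)+\frac{x-y}2+r'(z)+\frac{x-z}2\Big\}.$$

The functions $r$ and $r'$ differ from $r_t(\cdot,x)$ and $r'_t(\cdot,x)$ by at most $K$. So Proposition 1 and Markov's inequality show that, with probability $1-o(1)$, the entropy $S_2(x,t)$ is at least the minimum in (1) less $8n/k$. None of the estimates depends on the initial state, and $k$ is arbitrary. ∎

## 5. Product states

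### 5.1. Flattening a state in two bases

The inequality $S_1\ge S_2$ is not sharp for a product state, because collision entropies are usually smaller than Shannon entropies. We first replace the state by one whose amplitudes are small in both bases. This is possible because a vector with small support has a flat Fourier transform, as in the uncertainty principle of Donoho and Stark [7]. A hat denotes the unitary Fourier transform.

**Lemma 6.** *Let $\psi=\psi_1\otimes\cdots\otimes\psi_\ell$, and suppose that $\tau\le\sum h_1^Z(\psi_i)$ and $\ell-\tau\le\sum h_1^X(\psi_i)$. If $\ell$ is large in terms of $q$, there is a unit vector $\varphi$ with $\|\varphi-\psi\|=O(\ell^{-1/6})$ such that for all $\xi$,*
$$|\varphi(\xi)|^2\le16\,q^{-\tau+\ell^{2/3}},\qquad|\hat\varphi(\xi)|^2\le16\,q^{-(\ell-\tau)+\ell^{2/3}}.$$

*Proof.* Let $\psi'$ be the restriction of $\psi$ to the set where $|\psi(\xi)|^2>q^{-\tau+\ell^{2/3}}$. Under the law $|\psi|^2$, the variable $-\log|\psi(\xi)|^2$ is a sum of $\ell$ independent terms of bounded variance, and its mean is at least $\tau$. Chebyshev's inequality gives $\|\psi'\|^2=O(\ell^{-1/3})$. The support of $\psi'$ has at most $q^\tau$ points, so $|\hat\psi'(\xi)|^2\le q^{\tau-\ell}$ by the Cauchy–Schwarz inequality.

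Define $\psi''$ in the same way in the Fourier basis, with $\ell-\tau$ in place of $\tau$. Then $\|\psi''\|^2=O(\ell^{-1/3})$ and $|\psi''(\xi)|^2\le q^{-\tau}$. For large $\ell$, the vector $\psi-\psi'-\psi''$ has norm at least $1/2$. Its normalization has the required properties. ∎

The circuit spreads a block over a long distance, but a small change of the block still has a small effect on the entropy. The proof follows the method of Alicki and Fannes [1], in the form given by Winter [19].

**Lemma 7.** *Let $\omega,\omega'$ be states of $\ell$ of the sites, with $\frac12\|\omega-\omega'\|_1=\delta$, and let $\rho$ be a state of the other sites. For every circuit, the values of $S_1(x,t)$ for $\omega\otimes\rho$ and $\omega'\otimes\rho$ differ by at most $2\ell\delta+2$.*

*Proof.* Let $L=G_t^{-1}\cdot(V_x\oplus V_x)$ and $F(\omega)=S_1(D_L(\omega\otimes\rho))$. The elements of $L$ that vanish on the $\ell$ sites form a subspace $L'$ of codimension at most $2\ell$, and $D_{L'}(\omega\otimes\rho)$ does not depend on $\omega$. By Lemma 1, the values of $F$ lie in an interval of length $2\ell$.

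There are states $\eta,\eta',\bar\omega$ with $\omega+\delta\eta=\omega'+\delta\eta'=(1+\delta)\bar\omega$. The bounds on the entropy of a mixture give
$$F(\omega)+\delta F(\eta)\le(1+\delta)F(\bar\omega)\le F(\omega')+\delta F(\eta')+2.$$
So $F(\omega)-F(\omega')\le2\ell\delta+2$, and the lemma follows by symmetry. ∎

### 5.2. Proof of Theorem 2 for $\alpha=1$

Let $\mathcal M$ be the minimum in (1). Again only the lower bound remains. We use a potential to choose the value of $\tau$ in each block.

For a product state, $s_1(y,z)$ is the sum, along the monotone path from $y$ to $z$, of the steps
$$s_1(i-1,i)=h_1^Z(\psi_i)-\tfrac12,\qquad s_1(i,i-1)=h_1^X(\psi_i)-\tfrac12.$$
The uncertainty relation $h_1^Z+h_1^X\ge1$ of Maassen and Uffink [14] shows that backtracking never lowers such a sum. So $s_1$ satisfies the triangle inequality. The function $\Phi(z)=\min_y\{m(y)+s_1(y,z)\}$ therefore satisfies
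$$\Phi(z)-\Phi(y)\le s_1(y,z),\qquad\Phi\le m,\qquad\min_z\{\Phi(z)+m(z)\}=\mathcal M.\tag{11}$$
In particular, $\Phi$ is $\frac12$-Lipschitz.

Divide the chain into blocks with lengths between $k$ and $2k$, where $k$ is large. For a block $\{y+1,\dots,z\}$ of length $\ell$, put $\tau=\Phi(z)-\Phi(y)+\ell/2$. The first inequality of (11), applied to $(y,z)$ and to $(z,y)$, gives the two hypotheses of Lemma 6. Replace the state of each block by the resulting vector $\varphi$, and mark the entropies of the new state with a tilde. Applying Lemma 7 to one block at a time gives
$$S_1(x,t)\ge\tilde S_1(x,t)-O(nk^{-1/6})\ge\tilde S_2(x,t)-O(nk^{-1/6}).$$

Let $y,z$ be boundaries of blocks. If $y\le z$, each block between them contributes to $\tilde s_2(y,z)$ the amount
$$-\log\sum_\xi|\varphi(\xi)|^4-\frac\ell2\ \ge\ \tau-\frac\ell2-\ell^{2/3}-4.$$
If $z\le y$, we use $\hat\varphi$, and each block contributes at least $\ell/2-\tau-\ell^{2/3}-4$. In both cases the main terms add up to $\Phi(z)-\Phi(y)$. Since $\tilde s_2$ and $\Phi$ are Lipschitz, we obtain for all $y,z$
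$$\tilde s_2(y,z)\ge\Phi(z)-\Phi(y)-O(nk^{-1/3}+k).$$

By (11), $\Phi(z)-\Phi(y)+m(y)+m(z)\ge\mathcal M$. The case $\alpha=2$ of the theorem, applied to the new state, now gives $S_1(x,t)\ge\mathcal M-O(nk^{-1/6})-o(n)$. Since $k$ is arbitrary, the proof is complete. ∎

### 5.3. Evaluation of the minimum

*Proof of Theorem 1.* For the state $\psi^{\otimes n}$, we have $s_\alpha(y,z)=(h^Z_\alpha-\frac12)(z-y)$ if $y\le z$, and $s_\alpha(y,z)=(h^X_\alpha-\frac12)(y-z)$ otherwise. The sum $m(y)+m(z)$ is symmetric, so only the smaller of the two entropies matters. If it is at least $1/2$, the minimum in (1) is attained with $y=z$. Put $\theta=\frac12-h$. In all cases the minimum equals
$$\min_y\{m(y)+\theta(y-x)\}+\min_z\{m(z)-\theta(z-x)\}.$$

Consider the first term. The second and third expressions in the definition of $m$ give $hx$, at $y=0$, and $(1-h)(n-x)$, at $y=n$. For the first expression, put $y=x-ut$. Differentiation gives
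$$\min_u\{E(u)-2\theta u\}=\frac{q+1}{q-1}-\sqrt{\frac{4q}{(q-1)^2}+4\theta^2}=v,$$
with a minimizer $u_*\in[0,\frac{q-1}{q+1}]$. If $u_*t\le x$, the value $vt/2$ is attained up to rounding. Otherwise $E(u_*)\ge u_*$ gives $vt/2\ge hu_*t\ge hx$, and this expression does not affect the minimum. So the first term is $\min\{vt/2,hx,(1-h)(n-x)\}+O(1)$. The second term is obtained by reflecting the chain.

For the last assertion, note that $S_\alpha(x,t)$ depends only on the gates and sites within distance $t$ of the cut. We may thus take $n=O(t)$. Since $v\le E(1)-2\theta=2h$, both minima equal $vt/2$ when $x,n-x>t$. ∎

*Proof of Corollary 1.* If $tE(0)\ge n$, then $m(y)=\frac12\min\{x+y,\,2n-x-y\}$. Since $s_1$ is $\frac12$-Lipschitz in each variable, the minimum in (1) is attained with $y,z\in\{0,n\}$, where the first expression for $m$ is used at $0$ and the second at $n$. The four choices give the four terms. ∎

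**Remark 1.** The constant $K$ in Lemma 5 comes from a compactness argument, so the proof gives no explicit rate for the error in Theorem 2. We have also not treated Rényi indices other than $1$ and $2$.
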